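\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\hsh}{h_{\mathrm{sh}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm{d}}
\DeclareMathOperator{\curl}{curl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Meissner states and the superheating field]
{Meissner states of a superconducting half-space and the superheating field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Ginzburg--Landau system
\[
\kappa^{-2}f''=f(f^2+q^2-1),\qquad q''=f^2q,\qquad x>0,
\]
which describes a superconducting half-space in a parallel magnetic field $h=-q'(0)$. For every $\kappa>0$, we prove that the curve of Meissner states has exactly one turning point, located at the superheating field $\hsh(\kappa)$. Thus there is one state for $0<h\le1/\sqrt2$, there are exactly two for $1/\sqrt2<h<\hsh$, and there is none for $h>\hsh$. For every type~I superconductor, that is, for $\kappa\le1/\sqrt2$, we show that the states issuing from $h=0$ remain linearly stable under all three-dimensional perturbations up to the turning point, and are unstable beyond it. Finally, we prove that $\hsh$ decreases with $\kappa$, that $\sqrt\kappa\,\hsh$ increases, and that Chapman's formal law $\hsh-1/\sqrt2\sim C\kappa^{-4/3}$ holds as $\kappa\to\infty$. The constant $C$ is determined by the second Painlev\'e equation.
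\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the boundary value problem
\begin{equation}\label{GL}\tag{$\mathrm{GL}_h$}
\left\{
\begin{aligned}
&\kappa^{-2}f''=f(f^2+q^2-1),\qquad q''=f^2q\qquad\text{on }[0,\infty),\\
&f'(0)=0,\qquad q'(0)=-h,\qquad (f,q)(x)\to(1,0)\ \text{ as }x\to\infty,
\end{aligned}
\right.
\end{equation}
where $\kappa>0$ and $h>0$. A classical solution with $f>0$ will be called a \emph{Meissner state}.

Problem \eqref{GL} comes from the Ginzburg--Landau free energy of a superconductor filling the half-space $\Omega=\{x_1>0\}\subset\R^3$. In the absence of vortices, the energy density is
\[
\kappa^{-2}|\nabla f|^2+f^2|\mathbf q|^2+\tfrac12(1-f^2)^2+|\curl\mathbf q-\mathbf h|^2 .
\]
Here $f$ is the modulus of the order parameter, $\mathbf q$ is the gauge-invariant vector potential and $\mathbf h=(0,0,-h)$ is the applied field. Critical points of the form $f=f(x_1)$, $\mathbf q=(0,q(x_1),0)$ lead to \eqref{GL}. In these units the thermodynamic critical field is $1/\sqrt2$, and the value $\kappa=1/\sqrt2$ separates materials of type~I from materials of type~II.

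Since the work of Ginzburg \cite{Gin}, it has been understood that Meissner states persist above the thermodynamic field. This leads to the (one-dimensional) \emph{superheating field}
\[
\hsh(\kappa):=\sup\{h>0:\ \eqref{GL}\text{ has a solution with }f>0\}.
\]
Superheating limits the fields that can be reached in superconducting accelerator cavities, and it has been studied extensively; see \cite{deG,Kra,Cha,DDD,TCS} and the references there. The main rigorous information is due to Bolley and Helffer. We refer to \cite{BH2} for the first limit below and to \cite[Theorem 3.17]{AT} for the second.

\begin{theorem}\label{thm:BH}
One has $\kappa\,\hsh(\kappa)^2\to2^{-3/2}$ as $\kappa\to0$, and $\hsh(\kappa)\to1/\sqrt2$ as $\kappa\to\infty$.
\end{theorem}

The first limit is de Gennes' formula. The next term as $\kappa\to0$ was established by Del Castillo \cite{DC}.

Numerical computations and formal expansions \cite{BH1,Cha,DDD,TCS} suggest a much more precise picture. When $h$ is plotted against $f(0)$, one sees a curve with a single maximum, which separates a stable branch from an unstable one. To our knowledge, no proof of this has been given. In a film of finite width, Kwong \cite{Kwo} proved that the symmetric solutions form a graph over the maximum of $f$, but computations show that this graph can have more than one turning point \cite{Kwo,AT}. Our first result establishes the expected picture in the half-space, for every $\kappa$.

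\begin{theorem}[Exact multiplicity]\label{thm:mult}
Let $\kappa>0$. For each $\beta\in(0,1)$ there is exactly one Meissner state $(f_\beta,q_\beta)$ with $f_\beta(0)=\beta$, and there are no other Meissner states. The field $h(\beta)=-q_\beta'(0)$ is an analytic function of $\beta$, with
\[
\lim_{\beta\to0^+}h(\beta)=\frac1{\sqrt2},\qquad \lim_{\beta\to1^-}h(\beta)=0 .
\]
It has exactly one critical point $\beta_*$, and $h''(\beta_*)<0$. Consequently $\hsh=h(\beta_*)>1/\sqrt2$, and the number of Meissner states is
\[
\begin{cases}
1&\text{if }0<h\le1/\sqrt2\ \text{ or }\ h=\hsh,\\
2&\text{if }1/\sqrt2<h<\hsh,\\
0&\text{if }h>\hsh.
\end{cases}
\]
\end{theorem}

\begin{remark}
The parametrization by $f(0)$ is the half-line analogue of Kwong's theorem, and existence and uniqueness on the half-line were studied by Bolley and Del Castillo \cite{BDC}. We include a short proof and claim no novelty for it. The new point in Theorem~\ref{thm:mult} is the uniqueness and non-degeneracy of the turning point.
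\end{remark}

The physically relevant threshold is the field at which stability is lost. The second variation of the energy at a Meissner state is
\begin{equation}\label{Q3}
\mathcal Q(\phi,\mathbf a)=\int_\Omega\kappa^{-2}|\nabla\phi|^2+(3f^2+q^2-1)\phi^2+4fq\,\phi\,a_2+f^2|\mathbf a|^2+|\curl\mathbf a|^2,
\end{equation}
for $(\phi,\mathbf a)\in C_c^\infty(\overline\Omega;\R\times\R^3)$. For perturbations depending only on the depth it reduces to $Q_0$, where, for $x_0\ge0$ and $\phi,\chi\in H^1(x_0,\infty)$,
\begin{equation}\label{Q1}
Q_{x_0}(\phi,\chi)=\int_{x_0}^\infty\big(\kappa^{-2}\phi'^2+\chi'^2+(3f^2+q^2-1)\phi^2+4fq\,\phi\chi+f^2\chi^2\big)\diff x .
\end{equation}
The two notions of stability need not agree. Galaiko \cite{Gal} and Kramer \cite{Kra} found that, for large $\kappa$, perturbations oscillating along the surface become unstable before the turning point is reached. According to the computations of Transtrum, Catelani and Sethna \cite{TCS}, this happens only when $\kappa$ exceeds a value close to $1.1495$. The rigorous stability results for vortexless states in \cite{Ser,Rom} concern large $\kappa$. We determine the exact threshold in the whole type~I range.

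\begin{theorem}[Stability]\label{thm:stab}
Consider the Meissner state $(f_\beta,q_\beta)$.

(i) Let $\kappa>0$. The form $Q_0$ is positive definite if $\beta>\beta_*$. It is nonnegative with a one-dimensional kernel if $\beta=\beta_*$. It has Morse index one and trivial kernel if $\beta<\beta_*$.

(ii) Let $0<\kappa\le1/\sqrt2$. Then $\mathcal Q\ge0$ if and only if $\beta\ge\beta_*$. For each $\beta>\beta_*$ there is $c>0$ such that
\[
\mathcal Q(\phi,\mathbf a)\ge c\big(\|\phi\|_{H^1}^2+\|\mathbf a\|_{L^2}^2+\|\curl\mathbf a\|_{L^2}^2\big).
\]
\end{theorem}

Our last theorem describes the dependence on $\kappa$. Part (ii) was derived by Chapman \cite{Cha} using matched asymptotic expansions. Theorem~\ref{thm:BH} gives only its leading term.

\begin{theorem}\label{thm:kappa}
(i) The function $\hsh$ is analytic on $(0,\infty)$, and
\[
-\frac12<\frac{\kappa\,\hsh'(\kappa)}{\hsh(\kappa)}<0\qquad\text{for all }\kappa>0 .
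\]

(ii) For each $\tau\in\R$, the Painlev\'e problem
\begin{equation}\label{PII}
\ddot u=u(u^2+\tau-s)\quad(s\ge0),\qquad\dot u(0)=0,
\end{equation}
has a unique positive nondecreasing solution $u_\tau$. The number $\Lambda=\sup_{\tau\in\R}\big(\tau u_\tau(0)^2+\frac12u_\tau(0)^4\big)$ is positive and finite, and
\[
\hsh(\kappa)=\frac1{\sqrt2}+2^{1/6}\Lambda\,\kappa^{-4/3}+o(\kappa^{-4/3})\qquad\text{as }\kappa\to\infty .
\]
\end{theorem}

The numerical value of the coefficient of $\kappa^{-4/3}$ reported in \cite{DDD} is $0.326$. Combining our results with Theorem~\ref{thm:BH}, which is used nowhere else, we obtain the following.

\begin{corollary}
For all $\kappa>0$ one has $\hsh(\kappa)>2^{-3/4}\kappa^{-1/2}$. If $\kappa\le1/\sqrt2$, then for each $h\in(0,\hsh]$ there is exactly one Meissner state with $\mathcal Q\ge0$. In particular, de Gennes' formula gives the three-dimensional linear stability threshold as $\kappa\to0$.
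\end{corollary}

The main idea is to regard $f'$ as a function of the density $f^2$ and of the local magnetic field. This function solves a first-order partial differential equation, and we show that it is strictly concave in the density. All turning points then bend in the same direction, so there can be only one. This last step is a familiar strategy for scalar equations; see Korman, Li and Ouyang \cite{KLO}. Two questions are not settled here: three-dimensional stability for $\kappa>1/\sqrt2$, and the number of turning points in a finite film.

\subsection*{Organization of the paper}
Section~\ref{sec:reform} introduces the change of variables. The concavity property and Theorem~\ref{thm:mult} are established in Section~\ref{sec:conc}. Sections~\ref{sec:stab} and~\ref{sec:kappa} contain the proofs of Theorems~\ref{thm:stab} and~\ref{thm:kappa}. Two lemmas of a classical nature are proved in the Appendix.

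\section{Reformulation of the problem: from the depth to the magnetic field}\label{sec:reform}

Throughout the paper we write
\[
\rho=f^2,\qquad p=\frac{f'}\kappa,\qquad H=-q',\qquad J=fq,\qquad r=\frac Hq,\qquad z=\frac{f'}f .
\]
The proofs of the next two lemmas are given in the Appendix.

\begin{lemma}\label{lem:basic}
A Meissner state satisfies $q>0$, $H>0$ and $0<f<r<1$ on $[0,\infty)$, and $p>0$ on $(0,\infty)$. Moreover $p,H\to0$ at infinity, and
\begin{equation}\label{first}
J^2=p^2+H^2-\tfrac12(1-\rho)^2 .
\end{equation}
If $q(0)>\mathrm e$, then
\begin{equation}\label{apriori}
f(0)\cosh\Big(\kappa\sqrt{\mathrm e^{-2}q(0)^2-1}\Big)<1 .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:picone}
Consider a Meissner state and let $x_0\ge0$. If $(\phi,\chi)\in H^1(x_0,\infty)^2$ is nonzero and $\phi(x_0)=0$, then $Q_{x_0}(\phi,\chi)>0$.
\end{lemma}

In the variables $X=(f,p,r,H)$, the equations become
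\begin{equation}\label{sys}
f'=\kappa p,\qquad p'=\kappa f\Big(f^2+\frac{H^2}{r^2}-1\Big),\qquad r'=r^2-f^2,\qquad H'=-\frac{f^2H}r .
\end{equation}
We consider this analytic system on the open set $\{f>0,\ r>0\}$. The equilibrium $X_\infty=(1,0,1,0)$ is hyperbolic, with eigenvalues $\sqrt2\kappa$, $2$, $-\sqrt2\kappa$ and $-1$. Its stable space is spanned by
\begin{equation}\label{eigen}
\Big(1,\,-\sqrt2,\,\frac2{2+\sqrt2\kappa},\,0\Big)\qquad\text{and}\qquad(0,0,0,1).
\end{equation}
By the stable manifold theorem, the points whose forward orbit tends to $X_\infty$ form an immersed analytic surface $\W$, which depends analytically on $\kappa$. We give $\W$ its manifold topology. On $\W$ we put $q=H/r$. Then $q'=-H$, and \eqref{first} holds because the difference of its two sides is a first integral. By Lemma~\ref{lem:basic}, the Meissner states are exactly the forward orbits starting from
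\[
\mathcal S=\{X\in\W:\ p=0,\ H>0\}.
\]

Transporting a tangent vector of $\W$ along the orbit of a Meissner state, we get an exponentially decaying solution $(\phi,\chi)=(\delta f,\delta q)$ of the linearized system
\begin{equation}\label{lin}
\kappa^{-2}\phi''=(3\rho+q^2-1)\phi+2fq\chi,\qquad\chi''=\rho\chi+2fq\phi,
\end{equation}
with $\phi'=\kappa\,\delta p$ and $\chi'=-\delta H$. We call such a solution a \emph{tangent field}.

\begin{lemma}\label{lem:coord}
The pair $(\rho,H)$ is a system of local coordinates on $\W$ at $X_\infty$ and at every point of the orbit of a Meissner state. In these coordinates, $q_H>0$ along the orbit.
\end{lemma}

\begin{proof}
At $X_\infty$ this follows from \eqref{eigen}. Let $(\phi,\chi)$ be a nonzero tangent field with $\phi(x_0)=0$. Integration by parts and Lemma~\ref{lem:picone} give
\[
(\delta q\,\delta H)(x_0)=-\chi(x_0)\chi'(x_0)=Q_{x_0}(\phi,\chi)>0 .
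\]
Both claims follow.
\end{proof}

From now on, the subscripts $\rho$ and $H$ denote partial derivatives in these coordinates, and a prime denotes the derivative in $x$ along a Meissner state. We set
\[
k=p_\rho,\qquad K=p_{\rho\rho},\qquad\ell=p-\rho k,\qquad\sigma=\frac{2\rho\,r_\rho}r=-\frac{2\rho\,q_\rho}q .
\]
These functions are analytic near $X_\infty$, so they are bounded along the orbit. By \eqref{eigen},
\begin{equation}\label{limits}
k\to-\frac1{\sqrt2},\qquad\ell\to\frac1{\sqrt2},\qquad\sigma\to\frac2{2+\sqrt2\kappa}\qquad\text{as }x\to\infty .
\end{equation}
Since $\rho'=2\kappa fp$ and $H'=-fJ$, any function $F(\rho,H)$ satisfies
\begin{equation}\label{chain}
F'=-fJ\Big(F_H-\frac{2\kappa p}JF_\rho\Big).
\end{equation}
The definition of $\sigma$ and the $\rho$-derivative of \eqref{first} give
\begin{equation}\label{Jrho}
2\rho J_\rho=(1-\sigma)J,\qquad(1-\sigma)q^2=2JJ_\rho=1-\rho+2pk .
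\end{equation}
We now apply \eqref{chain} to the equations $p'=\kappa f(\rho+q^2-1)$ and $q'=-H$. Using \eqref{Jrho} and Lemma~\ref{lem:coord}, we obtain
\begin{equation}\label{pde}
p_H=\kappa\Big(2J_\rho-\frac J\rho\Big)=-\frac{\kappa\sigma J}\rho,\qquad\qquad\rho\,q_H=r-\sigma z>0 .
\end{equation}
In view of \eqref{first}, the first relation is a closed first-order equation for $p(\rho,H)$.

Most of our inequalities will be obtained from the following observation.

\begin{lemma}\label{lem:sign}
Let $w\in C^1([x_0,\infty))$ be bounded and satisfy $w'<\gamma w$, where $\gamma$ is continuous and has a positive limit at infinity. Then $w>0$ on $[x_0,\infty)$.
\end{lemma}

\begin{proof}
The function $w(x)\exp(-\int_{x_0}^x\gamma)$ is strictly decreasing and tends to zero.
\end{proof}

\section{Concavity and exact multiplicity}\label{sec:conc}

Theorem~\ref{thm:mult} rests on the following property.

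\begin{proposition}\label{prop:conc}
For every $\kappa>0$, one has $p_H<0$ and $p_{\rho\rho}<0$ along any Meissner state, for all $x\ge0$.
\end{proposition}

We first derive the equations satisfied by $\sigma$, $k$ and $\ell$. By \eqref{pde}, $(\log q)_H=H/J^2-\kappa\sigma p/(\rho J)$. Applying $-2\rho\,\partial_\rho$ gives
\[
\sigma_H-\frac{2\kappa p}J\sigma_\rho=\frac{2H(1-\sigma)}{J^2}+\frac{\kappa\sigma}{\rho J}\big(2\rho k-(3-\sigma)p\big).
\]
By \eqref{chain}, this reads
\begin{equation}\label{sigma}
\sigma'=-2r(1-\sigma)+\sigma\Big(\frac{2\kappa\ell}f+(1-\sigma)z\Big).
\end{equation}
Differentiating \eqref{first} twice and three times in $\rho$, we find
\begin{equation}\label{Jhigher}
JJ_{\rho\rho}=pK+k^2-\tfrac12-J_\rho^2,\qquad JJ_{\rho\rho\rho}=pK_\rho+3kK-3J_\rho J_{\rho\rho}.
\end{equation}
By \eqref{pde}, $k_H=\kappa(2J_{\rho\rho}-J_\rho/\rho+J/\rho^2)$. Together with \eqref{chain}, \eqref{Jrho} and \eqref{Jhigher}, this yields
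\begin{equation}\label{k}
k'=\kappa f(1-2k^2)-\frac{\kappa\,\sigma(3-\sigma)q^2}{2f}.
\end{equation}
We introduce the two auxiliary functions
\begin{equation}\label{Phi}
\Phi=4\ell^2+4H^2-2-\sigma J^2=\rho^2(4k^2-2)+3\sigma J^2,\qquad\Pi=\frac{\kappa\ell\sigma}{fr}.
\end{equation}
The two expressions of $\Phi$ agree by \eqref{first} and \eqref{Jrho}. Since $\ell'=p_HH'-\rho k'$, equations \eqref{pde} and \eqref{k} give
\begin{equation}\label{ell}
\ell'=\frac\kappa{2f}\big(\Phi+\sigma(2-\sigma)J^2\big).
\end{equation}

\begin{lemma}\label{lem:sigma}
One has $0<\sigma<1$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
This holds for large $x$ by \eqref{limits}. Suppose that it fails somewhere, and let $x_0$ be the largest point where $\sigma\in\{0,1\}$. If $\sigma(x_0)=0$, then $\sigma'(x_0)=-2r<0$ by \eqref{sigma}, which is impossible. If $\sigma(x_0)=1$, then \eqref{Jrho} gives $2pk=\rho-1<0$ at $x_0$. Hence $p>0>k$ and $\ell>0$ there. Now \eqref{sigma} gives $\sigma'(x_0)>0$, which is again impossible.
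\end{proof}

\begin{lemma}\label{lem:Phi}
One has $\Phi>0$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
We have $(H^2)'=-2rJ^2$ and $(J^2)'=2(z-r)J^2$. By \eqref{sigma},
\[
(\sigma J^2)'=J^2\big(-2r+2r\Pi+(3-\sigma)\sigma z\big).
\]
Differentiating the first expression of $\Phi$ and using \eqref{ell}, we get
\begin{equation}\label{Phieq}
\Phi'=\frac{4\kappa\ell}f\,\Phi-J^2\big(6r-(6-4\sigma)r\Pi+(3-\sigma)\sigma z\big).
\end{equation}
By \eqref{limits}, $\Pi\to\sqrt2\kappa/(2+\sqrt2\kappa)<1$ at infinity. Let $x_0\ge0$ be the smallest number such that $\Pi<1$ on $(x_0,\infty)$. On $[x_0,\infty)$ the last bracket in \eqref{Phieq} is positive. Hence $\Phi>0$ on this interval by Lemma~\ref{lem:sign}, and $\ell'>0$ there by \eqref{ell}.

It remains to show that $x_0=0$. Otherwise $\Pi(x_0)=1$, so $\ell(x_0)>0$, and $\Pi'(x_0)\le0$. At this point \eqref{sigma} becomes $\sigma'/\sigma=2r+(1-\sigma)z$. Since $r'=r^2-\rho$, we find at $x_0$
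\[
\Pi'=\frac{\ell'}\ell+\frac{\sigma'}\sigma-z-\frac{r'}r=\frac{\ell'}\ell+(r-\sigma z)+\frac\rho r .
\]
This is positive by \eqref{pde}, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
The inequality $p_H<0$ follows from \eqref{pde} and Lemma~\ref{lem:sigma}. Differentiating \eqref{pde} twice in $\rho$, we have
\[
K_H=\kappa\Big(2J_{\rho\rho\rho}-\frac{J_{\rho\rho}}\rho+\frac{2J_\rho}{\rho^2}-\frac{2J}{\rho^3}\Big).
\]
By \eqref{Jrho} and the second identity in \eqref{Jhigher}, this can be written as
\[
K_H-\frac{2\kappa p}JK_\rho=\kappa\Big(\frac{6kK}J-\frac{4-3\sigma}\rho J_{\rho\rho}-\frac{(1+\sigma)J}{\rho^3}\Big).
\]
The first identity in \eqref{Jhigher} and \eqref{Phi} give
\[
J_{\rho\rho}=\frac{pK}J+\frac{\Phi-(1+\sigma+\sigma^2)J^2}{4\rho^2J}.
\]
We substitute this expression and use \eqref{chain}. Since $4(1+\sigma)-(4-3\sigma)(1+\sigma+\sigma^2)=\sigma(3-\sigma+3\sigma^2)$, the result is
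\[
K'=\frac\kappa f\big((4-3\sigma)p-6\rho k\big)K+\frac\kappa{4f^5}\Big((4-3\sigma)\Phi+\sigma(3-\sigma+3\sigma^2)J^2\Big).
\]
The last term is positive by Lemmas~\ref{lem:sigma} and~\ref{lem:Phi}, and the coefficient of $K$ tends to $3\sqrt2\kappa$. Lemma~\ref{lem:sign} applied to $-K$ shows that $K<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
\emph{Step 1: local structure.} Since $p_H<0$, the set $\mathcal S$ is locally an analytic graph $H=H(\rho)$. Thus $f:\mathcal S\to(0,1)$ is a local analytic diffeomorphism. Along $\mathcal S$,
\begin{equation}\label{slope}
\frac{\mathrm dH}{\mathrm d\rho}=\frac k{|p_H|},\qquad\text{and}\qquad\frac{\mathrm d^2H}{\mathrm d\rho^2}=\frac K{|p_H|}<0\quad\text{wherever }k=0 .
\end{equation}

\emph{Step 2: compactness.} Let $X_j(\cdot)$ be the orbits of Meissner states with $f_j(0)\to\beta\in(0,1]$. By \eqref{apriori}, the values $q_j(0)$ are bounded. By Lemma~\ref{lem:basic},
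\begin{equation}\label{trap}
f_j(0)\le f_j<r_j<1,\qquad0\le\sqrt2\,p_j\le1-f_j^2,\qquad0<H_j<q_j\le q_j(0)\,\mathrm e^{-f_j(0)x},
\end{equation}
where the bound on $p_j$ comes from \eqref{first} and $H>J$. Hence a subsequence converges locally uniformly to an orbit $X(\cdot)$ of \eqref{sys}, on which $q\to0$ and $f$ is nondecreasing with values in $[\beta,1]$. The equation for $f$ forces $f\to1$, and then $X(x)\to X_\infty$.

By \eqref{trap} and the monotonicity of $f_j$ and $H_j$, we have $|X_j(x)-X_\infty|\le C\big(1-f_j(R)+H_j(R)\big)$ for all $x\ge R$. If $R$ is large, $X_j(R)$ therefore lies on the local stable manifold for all large $j$. It follows that $X_j(0)\to X(0)$ in the topology of $\W$. If $\beta<1$, then $H(0)>0$ by \eqref{first}, so $X(0)\in\mathcal S$. If $\beta=1$, then $f\equiv1$, so $q\equiv0$ and $X(0)=X_\infty$.

\emph{Step 3: the branch.} By Steps 1 and 2, $f:\mathcal S\to(0,1)$ is a proper local diffeomorphism, so all its fibres have the same cardinality. For $\beta$ close to $1$, the fibre lies close to $X_\infty$. Since $k\ne0$ at $X_\infty$, the set $\{p=0\}$ is there a curve $\rho=\rho(H)$ with $\rho(0)=1$. For small $H>0$ this curve lies in $\mathcal S$ and has slope $-p_H/k<0$. Hence each fibre consists of exactly one point. This proves the existence and uniqueness of $(f_\beta,q_\beta)$ and the analyticity of $h$. It also shows that $h(\beta)\to0$ and $q_\beta(0)\to0$ as $\beta\to1$.

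\emph{Step 4: the limit $\beta\to0$.} At $x=0$, identity \eqref{first} reads
\begin{equation}\label{hformula}
h(\beta)^2-\tfrac12=\beta^2\big(q_\beta(0)^2-1\big)+\tfrac12\beta^4 .
\end{equation}
Suppose that $q_\beta(0)$ tends to a finite limit $\bar q$ along a sequence $\beta\to0$. Then $h\to1/\sqrt2$, and by continuous dependence $(f_\beta,q_\beta)\to(0,\bar q-x/\sqrt2)$ locally uniformly. This contradicts $q_\beta>0$. Hence $q_\beta(0)\to\infty$, and \eqref{apriori} gives $\beta q_\beta(0)\to0$. By \eqref{hformula}, $h(\beta)$ tends to $1/\sqrt2$ from above.

Consequently $h$ attains its maximum in $(0,1)$. By \eqref{slope}, every critical point of $h$ is a non-degenerate local maximum, so there is only one. The count of solutions follows.
\end{proof}

For later use we note that, by \eqref{slope}, the state $(f_\beta,q_\beta)$ satisfies
\begin{equation}\label{signk}
\operatorname{sign}k(0)=\operatorname{sign}h'(\beta)=\operatorname{sign}(\beta_*-\beta).
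\end{equation}

\section{Proof of Theorem~\ref{thm:stab}}\label{sec:stab}

We treat one-dimensional perturbations first. The three-dimensional case requires further estimates on $k$ and $\sigma$.

\subsection{One-dimensional perturbations}

\begin{proof}[Proof of Theorem~\ref{thm:stab}~(i)]
By Lemma~\ref{lem:coord}, there is a tangent field $Y=(\phi_0,\chi_0)$ with $\phi_0(0)=1$ and $\chi_0'(0)=0$. It satisfies $\phi_0'(0)=2\kappa\beta k(0)$. Integration by parts shows that $Y$ is $Q_0$-orthogonal to the hyperplane $\{\phi(0)=0\}$, and that
\[
Q_0(Y)=-2\kappa^{-1}\beta\,k(0).
\]
By Lemma~\ref{lem:picone}, $Q_0$ is positive definite on this hyperplane. The result now follows from \eqref{signk}.
\end{proof}

\subsection{Three-dimensional perturbations}

We assume that $\eps:=\sqrt2\kappa\le1$, so that $r>\eps f$. It is convenient to use the normalized quantities
\[
m=-\sqrt2\,k,\qquad b=\frac p{\sqrt2\,\rho},\qquad S=\frac{\sigma q^2}{2\rho}.
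\]
Then $z=\eps fb$, and $m\to1$ at infinity. By \eqref{Jrho}, $\rho+q^2-1=2\rho(S-mb)$. Hence \eqref{k}, the equation for $p$ and \eqref{sigma} become
\begin{equation}\label{mbS}
m'=\eps f\big((3-\sigma)S-1+m^2\big),\qquad b'=\eps f\big(S-mb-2b^2\big),\qquad\frac{S'}S=\eps fm-\frac{2r}\sigma+(1-\sigma)z .
\end{equation}

\begin{lemma}\label{lem:typeI}
Let $\kappa\le1/\sqrt2$ and $\beta\ge\beta_*$. Then, on $[0,\infty)$,
\[
0\le b\le m<1,\qquad S>\tfrac75(1-m),\qquad\frac{2-3\sigma}\sigma\,S<3(1-m)b .
\]
\end{lemma}

\begin{proof}
By \eqref{mbS}, $(1-m)'<\eps f(1+m)(1-m)$. Hence $m<1$ by Lemma~\ref{lem:sign}.

Since $\sigma z<r$ and $r>\eps f$, we have $S'<\eps f(m-1-1/\sigma)S$. Therefore $w=\frac57S-1+m$ satisfies
\[
w'<\eps f\Big((1+m)w-\frac{7\sigma^2-11\sigma+5}{7\sigma}\,S\Big)<\eps f(1+m)w .
\]
By Lemma~\ref{lem:sign}, $w>0$, which is the lower bound on $S$.

Next, $\tilde w=\frac13q^2-1+\rho+\sqrt2\,p$ satisfies $\tilde w'=\eps f\tilde w-\frac23(r-\eps f)q^2$, so $\tilde w>0$ as well. With \eqref{Jrho}, this gives
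\[
(1-\sigma)q^2=1-\rho-\sqrt2\,mp<\tfrac13q^2+\sqrt2\,(1-m)p,
\]
which is the last inequality of the lemma.

Finally, $b\ge0$ by Lemma~\ref{lem:basic}, and $m(0)\ge0=b(0)$ by \eqref{signk}. At any point where $m=b$, \eqref{mbS} gives
\[
(m-b)'=\eps f\big((2-\sigma)S-1+4m^2\big)>\eps f\big(\tfrac25-\tfrac75m+4m^2\big)>0 .
\]
Hence $m\ge b$ everywhere.
\end{proof}

The next lemma bounds the norm of a Volterra operator by means of a Riccati inequality, as in the bounded real lemma of control theory.

\begin{lemma}\label{lem:volterra}
Let $\kappa\le1/\sqrt2$ and $\beta\ge\beta_*$. For $\phi\in C_c^\infty([0,\infty))$, let $\eta$ solve
\begin{equation}\label{eta}
\eta'=(2-\sigma)fq\,\phi-(r-\sigma z)\eta,\qquad\eta(0)=0 .
\end{equation}
Then $\int_0^\infty\eta^2/\rho\diff x\le\kappa^{-2}\int_0^\infty\phi^2\diff x$.
\end{lemma}

\begin{proof}
The function $v=\kappa\eta/f$ satisfies $v'=g\phi-\alpha v$, where $g=\kappa(2-\sigma)q$ and $\alpha=r+(1-\sigma)z$. We claim that $y=2\eps fm$ satisfies
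\begin{equation}\label{riccati}
y'+2\alpha y-y^2-g^2>0 .
\end{equation}
We have $y\ge0$, $\alpha\ge\eps f(1+(1-\sigma)b)$ and $g^2=\eps^2\rho(2-\sigma)^2S/\sigma$. By \eqref{mbS}, the left-hand side of \eqref{riccati} is thus at least $\eps^2\rho\,T$, where
\[
T=\Big(10-3\sigma-\frac4\sigma\Big)S-2(1-m)^2+(6-4\sigma)bm .
\]
If $\sigma\ge2/3$, the coefficient of $S$ is at least $2$, and $T>0$ by Lemma~\ref{lem:typeI}. If $\sigma<2/3$, we write this coefficient as $(4-3\sigma)-2(2-3\sigma)/\sigma$. Lemma~\ref{lem:typeI} then gives
\[
T>\tfrac{14}5(1-m)-6(1-m)b-2(1-m)^2+\tfrac{10}3bm .
\]
The right-hand side is affine in $b\in[0,m]$ and is positive at $b=0$. At $b=m$ it equals $\frac45-\frac{24}5m+\frac{22}3m^2$, which is positive because $(\frac{12}5)^2<\frac45\cdot\frac{22}3$. This proves \eqref{riccati}.

For $x>0$ we have $m\ge b>0$, so $y>0$. By \eqref{riccati},
\[
\Big(\frac{v^2}y\Big)'=\frac{2gv\phi}y-\frac{(y'+2\alpha y)v^2}{y^2}\le\phi^2+\frac{(g^2-y'-2\alpha y)v^2}{y^2}\le\phi^2-v^2 .
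\]
If $y(0)=0$, then $y'(0)>0$ by \eqref{riccati}. Since $v(0)=0$, in all cases $v^2/y\to0$ as $x\to0$. Integrating gives $\int v^2\le\int\phi^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}~(ii)]
\emph{Step 1: an identity.} For $x\ge0$ and $(\phi,\eta)\in\R^2$, define
\[
\chi=-\frac{\sigma q}f\phi-\frac{r-\sigma z}\rho\eta,\qquad\psi=2\kappa fk\,\phi+\frac{\kappa^2\sigma q}f\eta,\qquad B=\kappa^{-2}\phi\psi-\chi\eta .
\]
The differential equation in \eqref{eta} then reads $\eta'=\rho\chi+2fq\phi$. We claim that any pair of $C^1$ functions $(\phi,\eta)$ satisfying this equation also satisfies
\begin{equation}\label{ident}
\kappa^{-2}\phi'^2+(3\rho+q^2-1)\phi^2-\eta^2-\rho\chi^2=\kappa^{-2}(\phi'-\psi)^2+B' .
\end{equation}
Indeed, $\partial B/\partial\phi=2\kappa^{-2}\psi$, so the terms containing $\phi'$ agree. At each $x$, the difference of the two sides is therefore a quadratic form in $(\phi(x),\eta(x))$.

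Now take a tangent field and put $\phi=\delta f$, $\eta=-\delta H$. By \eqref{pde}, we have $\chi=\delta q$ and $\psi=\kappa\,\delta p$. Thus $\chi'=\eta$ and $\phi'=\psi$, and both the equation for $\eta$ and \eqref{ident} follow from \eqref{lin}. By Lemma~\ref{lem:coord}, tangent fields take arbitrary values $(\phi,\eta)$ at a given point. The quadratic form therefore vanishes, which proves the claim.

\emph{Step 2: stability.} Let $\beta\ge\beta_*$ and let $(\phi,\mathbf a)$ be a test pair. For each $(x_2,x_3)$, define $\eta$ by \eqref{eta} in the variable $x_1$. Then $\eta$ is smooth, vanishes on $\partial\Omega$, has compact support in $(x_2,x_3)$ and decays exponentially in $x_1$. Hence
\[
\int_\Omega|\curl\mathbf a|^2\ge\int_\Omega2\eta(\partial_1a_2-\partial_2a_1)-\eta^2=\int_\Omega-2a_2(\rho\chi+2fq\phi)+2a_1\partial_2\eta-\eta^2 .
\]
We insert this in \eqref{Q3} and minimize pointwise in $\mathbf a$, which gives
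\[
\mathcal Q(\phi,\mathbf a)\ge\int_\Omega\kappa^{-2}|\nabla\phi|^2+(3\rho+q^2-1)\phi^2-\eta^2-\rho\chi^2-\frac{(\partial_2\eta)^2}\rho .
\]
The pair $(\partial_2\phi,\partial_2\eta)$ also solves \eqref{eta}. By Lemma~\ref{lem:volterra}, the last term is absorbed by $\kappa^{-2}\int_\Omega(\partial_2\phi)^2$. Using \eqref{ident}, we arrive at
\begin{equation}\label{lower}
\mathcal Q(\phi,\mathbf a)\ge\kappa^{-2}\int_\Omega(\partial_1\phi-\psi)^2-2\kappa^{-1}\beta\,k(0)\int_{\partial\Omega}\phi^2 .
\end{equation}
By \eqref{signk}, $\mathcal Q\ge0$.

Suppose now that $\beta>\beta_*$, so that $k(0)<0$. As a function of $x_1$, the pair $(\phi,\eta)$ solves a linear system with source $(\partial_1\phi-\psi,0)$ and initial value $(\phi|_{\partial\Omega},0)$. The matrix of this system tends to $\operatorname{diag}(-\sqrt2\kappa,-1)$, so its propagator decays exponentially. By Young's inequality and \eqref{lower}, $\|\phi\|_{L^2}^2\le C\mathcal Q(\phi,\mathbf a)$. Since $f\ge\beta$ and $q$ is bounded, it is clear from \eqref{Q3} that $\mathcal Q(\phi,\mathbf a)+C\|\phi\|_{L^2}^2$ controls the norms in the statement. Coercivity follows.

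\emph{Step 3: instability.} Let $\beta<\beta_*$. By part (i), there are $\phi_1,\chi_1\in C_c^\infty([0,\infty))$ with $Q_0(\phi_1,\chi_1)<0$. Take $\theta\in C_c^\infty(\R^2)$ with $\|\theta\|_{L^2}=1$, and put $\theta_L=L^{-1}\theta(x_2/L,x_3/L)$. Then $\mathcal Q\big(\phi_1\theta_L,(0,\chi_1\theta_L,0)\big)\to Q_0(\phi_1,\chi_1)<0$ as $L\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:kappa}}\label{sec:kappa}

\subsection{Monotonicity in $\kappa$}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}~(i)]
The function $p(\rho,H;\kappa)$ is analytic in all its variables, including near $X_\infty$. The field $h(\beta,\kappa)$ solves $p(\beta^2,h;\kappa)=0$, so it is analytic, with $\partial_\kappa h=p_\kappa/|p_H|$. Since the maximum at $\beta_*$ is non-degenerate, $\hsh$ is analytic and $\hsh'=\partial_\kappa h(\beta_*,\kappa)$. It is therefore enough to prove that
\begin{equation}\label{pkappa}
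Hp_H<2\kappa p_\kappa<0
\end{equation}
along every Meissner state.

We differentiate the first equation in \eqref{pde} with respect to $\kappa$ and to $H$. We use $JJ_\kappa=pp_\kappa$, $JJ_H=pp_H+H$ and $(2\partial_\rho-\rho^{-1})J^{-1}=-(2-\sigma)/(\rho J)$. By \eqref{chain}, this gives
\[
(p_\kappa)'=\gamma\,p_\kappa+\frac{\sigma J^2}f,\qquad(Hp_H)'=\gamma\,Hp_H+\frac\kappa f\big(\sigma J^2+(2-\sigma)H^2\big),
\]
where $\gamma=\kappa f^{-1}\big((2-\sigma)p-2\rho k\big)$ tends to $\sqrt2\kappa$. Since $H>J$ and $0<\sigma<1$, we have $0<\sigma J^2<(2-\sigma)H^2$. Lemma~\ref{lem:sign} thus applies to $-p_\kappa$ and to $2\kappa p_\kappa-Hp_H$, and \eqref{pkappa} follows.
\end{proof}

\subsection{The limit $\kappa\to\infty$}

Let $\kappa\ge1$. We rescale a Meissner state by setting
\[
\mu=(\sqrt2/\kappa)^{1/3},\qquad s=\kappa\mu x,\qquad u=\frac f\mu,\qquad V=\frac{q^2-1}{\mu^2},\qquad\tau=V(0).
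\]
With dots denoting derivatives in $s$, \eqref{GL} and \eqref{hformula} become
\begin{equation}\label{resc}
\ddot u=u(u^2+V),\qquad\dot V=-\sqrt2\,qH,\qquad E:=\mu^{-4}\big(h^2-\tfrac12\big)=\tau u(0)^2+\tfrac12u(0)^4 .
\end{equation}
By part (i), $H\le\hsh(1)$. Since $q=\sqrt{1+\mu^2V}$, we get
\begin{equation}\label{Vdot}
-C(1+V_+)\le\dot V\le0,
\end{equation}
where $C$ denotes absolute constants. We shall also use the following bound, valid for any $c>0$:
\begin{equation}\label{KO}
u>0,\quad\dot u\ge0,\quad\ddot u\ge cu^3\ \text{ on }[s_0,s_0+1]\qquad\Longrightarrow\qquad u(s_0)\le C/\sqrt c .
\end{equation}
It follows by integrating $\dot u^2\ge\frac c2\big(u^4-u(s_0)^4\big)$.

\begin{lemma}\label{lem:PII}
For each $\tau_0\in\R$, problem \eqref{PII} with $\tau=\tau_0$ has a unique positive nondecreasing solution $u_{\tau_0}$. Along any sequence of Meissner states with $\kappa\to\infty$ and $\tau\to\tau_0$, one has $u\to u_{\tau_0}$ locally uniformly.
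\end{lemma}

\begin{proof}
We start with uniqueness. Let $u$ be a positive nondecreasing solution and let $\delta>0$. If $u(s_0)^2\ge(1+\delta)(s_0+1+|\tau_0|)$, then \eqref{KO} applies with $c=\delta/(1+\delta)$, which is impossible for large $s_0$. Hence $\limsup_{s\to\infty}u^2/s\le1$. Equality holds, since otherwise $\ddot u\le-u$ for large $s$, contradicting $u>0$. Suppose that $u_1,u_2$ are two such solutions with $u_2(0)>u_1(0)$. Then $w=u_2/u_1$ satisfies $\dot w(0)=0$ and $\frac{\mathrm d}{\mathrm ds}(u_1^2\dot w)=u_1^4w(w^2-1)$. Thus $w\ge w(0)>1$, which contradicts the common value of the upper limits.

Consider now a sequence of Meissner states as in the statement. By \eqref{Vdot}, $V$ is locally uniformly bounded, and by \eqref{KO} so is $u$. Hence $h\to1/\sqrt2$ by \eqref{resc}, while $q\to1$ and $\dot H=-\mu u^2q/\kappa\to0$ locally uniformly. Therefore $V\to\tau_0-s$, and a subsequence of $u$ converges to a nonnegative nondecreasing solution of \eqref{PII}. If this limit vanished at $s=0$, it would vanish identically. Then $u/u(0)$ would converge to a solution $w\ge1$ of $\ddot w=(\tau_0-s)w$. This is impossible, since the Airy equation is oscillatory. The limit is thus positive, and by uniqueness the whole sequence converges.

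Such sequences exist for every $\tau_0$. Indeed, by Steps 3 and 4 of the proof of Theorem~\ref{thm:mult}, $q_\beta(0)$ takes every positive value, in particular $\sqrt{1+\mu^2\tau_0}$ when $\kappa$ is large. This proves existence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}~(ii)]
Let $E_\kappa=\mu^{-4}(\hsh(\kappa)^2-\frac12)$. This is the largest value of $E$ along the branch, so Lemma~\ref{lem:PII} gives $\liminf_{\kappa\to\infty}E_\kappa\ge\Lambda$. Taking $\tau=0$ shows that $\Lambda>0$. We claim that, for the state with $\beta=\beta_*$, the number $\tau$ stays bounded as $\kappa\to\infty$.

If $\tau\le0$, then $u(0)^2\ge2|\tau|$ because $E_\kappa>0$. By \eqref{Vdot}, $\ddot u\ge u(\frac12u^2-C)$ on $[0,1]$. Hence $u(0)\le C$ by \eqref{KO}, and so $\tau\ge-C$.

Suppose that $\tau\to+\infty$ along a sequence. By \eqref{Vdot}, we eventually have $V\ge c\tau$ on $[0,2]$, for an absolute constant $c>0$. Then \eqref{KO} gives $u(1)\le C$, and the inequality $\ddot u\ge c\tau u$ gives $u(0)\le C/\cosh\sqrt{c\tau}$. Hence $E_\kappa\to0$, a contradiction. The claim is proved.

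By Lemma~\ref{lem:PII}, every sequence $\kappa\to\infty$ now has a subsequence along which $E_\kappa$ converges to $\tau_0u_{\tau_0}(0)^2+\frac12u_{\tau_0}(0)^4\le\Lambda$, for some $\tau_0\in\R$. Thus $\Lambda$ is finite and $E_\kappa\to\Lambda$. In other words, $\hsh^2=\frac12+2^{2/3}\kappa^{-4/3}(\Lambda+o(1))$. Taking the square root completes the proof.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
At infinity, $f$ and $q$ converge and $f'',q''\to0$. Hence $p,H\to0$. The difference of the two sides of \eqref{first} has zero derivative, so it vanishes.

Since $q\not\equiv0$, we have $(q^2)''=2q'^2+2f^2q^2>0$. As $q^2\to0$, this forces $qq'<0$. From $q'(0)<0$ we conclude that $q>0$ and $H>0$. If $f\ge1$ somewhere, then $f$ has a global maximum at which $f\ge1$ and $f'=0$. The equation gives $f''>0$ there, which is impossible. Hence $f<1$.

The function $z$ vanishes at $0$ and at infinity, and satisfies
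\[
z''=2\kappa^2(\rho z-qH)-2zz' .
\]
It therefore has no nonpositive interior minimum, so $z>0$ on $(0,\infty)$. Since $\rho$ is increasing and less than $1$, the identities
\[
H(x)^2=2\int_x^\infty\rho\,qH,\qquad q(x)^2=2\int_x^\infty qH
\]
give $f<r<1$. In particular $q\ge q(0)/\mathrm e$ on $[0,1]$, so that $f''\ge\kappa^2(\mathrm e^{-2}q(0)^2-1)f$ there. Since $f'(0)=0$ and $f(1)<1$, this implies \eqref{apriori}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:picone}]
We use Picone's identity with the solution $(f',q')$ of \eqref{lin}. Suppose first that $\phi$ and $\chi$ are smooth with bounded support, and that $\phi$ vanishes near $x_0$. Writing $\phi=f'u$ and $\chi=q'v$ and integrating by parts, we get
\[
Q_{x_0}(\phi,\chi)=\int_{x_0}^\infty\big(\kappa^{-2}f'^2u'^2+H^2v'^2+2fqf'H(u-v)^2\big)\diff x+(\rho qHv^2)(x_0).
\]
By density and Fatou's lemma, the left-hand side is at least the right-hand side for all $(\phi,\chi)$ as in the statement. The right-hand side is nonnegative, and it vanishes only if $v\equiv0$ and $u\equiv v$.
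\end{proof}

\end{document}
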